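\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Half-Periodicity of $T$-systems by a Degree Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chin recently proved that, halfway through its period, the $T$-system of any Zamolodchikov periodic cluster algebra returns to the initial cluster up to a permutation of order at most two.
That proof relies on the classification of these algebras, on sign-coherence, and on a periodicity theorem obtained by categorification.
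We give a short uniform proof that uses only the Laurent phenomenon and the bipartite reduced word for the longest element of a Weyl group.
We insert one parameter $q$ into the $T$-system so that the solution is a polynomial in $q$, and we show that its degree at the half-period is zero.
The argument also identifies the permutation and reproves periodicity of the $T$-system.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zamolodchikov periodicity}

Among the mutation sequences in a cluster algebra \cite{FZ02}, one of the most studied is the \textit{bipartite belt} of Fomin and Zelevinsky \cite{FZ07}.
Suppose that the indices of an exchange matrix $B$ are colored white and black, and that $b_{ij}=0$ whenever $i$ and $j$ have the same color.
Such a matrix is called \textit{bipartite}.
Mutations at vertices of one color commute, and we write $\mu_\circ$ and $\mu_\bullet$ for their products.
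If $\mu_\circ(B)=\mu_\bullet(B)=-B$, then $B$ is called \textit{recurrent}.
The belt applies $\mu_\circ$ and $\mu_\bullet$ in turn, and the cluster variables along it satisfy a recurrence called the \textit{$T$-system}.
When they repeat, $B$ is called \textit{Zamolodchikov periodic}.

This behavior was discovered by Zamolodchikov \cite{Zam91}.
It was established for Dynkin diagrams by Fomin--Zelevinsky \cite{FZ03,FZ07}, and for products of two Dynkin diagrams by Keller \cite{Kel13}.
Galashin--Pylyavskyy \cite{GP19} determined all periodic quivers, using a classification of Stembridge \cite{Ste10}, and Chin \cite{Chi25} determined all periodic skew-symmetrizable matrices.
They correspond to commuting pairs $(\Gamma,\Delta)$, where each of $\Gamma$ and $\Delta$ is a disjoint union of Dynkin diagrams.
If $B$ is connected, the components of $\Gamma$ share a Coxeter number $h_\Gamma$, those of $\Delta$ share a Coxeter number $h_\Delta$, and $2(h_\Gamma+h_\Delta)$ is a period.

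\textit{Half-periodicity} describes the system after $h_\Gamma+h_\Delta$ steps.
It originates in a conjecture of Kuniba--Nakanishi--Suzuki \cite{KNS94}.
For products of two simply-laced diagrams, see \cite{IIKNS10,IIKKN13}.
The general case is due to Chin \cite[Theorem~1.1]{Chi26}, and our purpose is to give an elementary proof of it.

\subsection{The main theorem}

The longest element $w_0$ of a Weyl group defines an involution $\omega$ of the Dynkin diagram by $w_0\alpha_j=-\alpha_{\omega(j)}$.
Let $\omega_\Gamma,\omega_\Delta\in S_n$ be the involutions obtained in this way from $\Gamma$ and $\Delta$.

\begin{theorem}
\label{main}
Let $B=(\Gamma,\Delta)$ be a bipartite recurrent $n\times n$ matrix with Coxeter numbers $h_\Gamma,h_\Delta$, and put $\sigma=\omega_\Gamma\omega_\Delta$.
Then the $T$-system of $B$ satisfies
\[
T_i(t+h_\Gamma+h_\Delta)=T_{\sigma(i)}(t)
\]
for all $i\in[n]$ and all $t$ for which either side is defined.
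The permutation $\sigma$ is an automorphism of both $\Gamma$ and $\Delta$, and $\sigma^2=1$.
It preserves the vertex colors if $h_\Gamma+h_\Delta$ is even, and reverses them if $h_\Gamma+h_\Delta$ is odd.
\end{theorem}

This contains Chin's theorem.
It does not assume periodicity, and it extends the formula for $\sigma$ known for simply-laced products to all pairs $(\Gamma,\Delta)$.

The proof in \cite{Chi26} builds maximal green sequences with the help of sign-coherence \cite{GHKK18}.
It passes from $c$-vectors to cluster variables by the periodicity theorem of \cite{IIKKN13}, which rests on categorification.
It then finds the effect of $\sigma$ on colors by going through Stembridge's list, and reaches the non-simply-laced types through the classification, by folding and transposition.
The last step could be shortened with Nakanishi's synchronicity theorem \cite{Nak21}, but that theorem again depends on \cite{GHKK18}.

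We use none of these results.
Instead, we multiply the monomials in the $T$-system by powers of a parameter $q$ and prove three statements.
\begin{enumerate}
\item The solution is a polynomial in $q$.
\item At time $h_\Gamma+h_\Delta$, its degree in $q$ is zero.
\item At $q=0$ the recurrence is monomial, and after $h_\Gamma+h_\Delta$ steps it has permuted the initial values by $\sigma$.
\end{enumerate}
Setting $q=1$ then gives the theorem.

Several of the ingredients have appeared before.
Our exponents of $q$ are the coordinate sums of the $c$-vectors along the belt.
Nakanishi \cite[Section~3]{Nak11} found that, for simply-laced products, these vectors follow the roots of one diagram at a time, and the same pattern underlies \cite[Section~3]{Chi26}.
Degrees in the coefficients are studied in general under the name of $f$-vectors; see \cite{FG19}.
The idea of pinning down a Laurent polynomial by its lowest and highest degrees is used for $T$-systems in \cite{GP19,Chi25,Chi26}, with degrees taken in the cluster variables, and for bases of cluster algebras by Qin \cite{Qin24}.
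The step that we believe to be new is Lemma~\ref{degree}, a product formula for the degrees, which takes the place of the periodicity theorem.

Section~\ref{prelims} fixes notation and states the two results that we quote.
Section~\ref{deformation} defines the deformation and proves (1).
Section~\ref{half} proves (2) and (3) and deduces Theorem~\ref{main}.

\section{Preliminaries}
\label{prelims}

Write $[a]_+=\max(a,0)$, and let $\one$ be the row vector $(1,\dots,1)$.
Products, maxima, logarithms and inequalities of vectors are taken entry by entry.
For row vectors $X,a$ and a matrix $M$, we define row vectors $X^M$ and $q^a$ by
\[
(X^M)_k=\prod_i X_i^{M_{ik}},\qquad (q^a)_k=q^{a_k}.
\]

\subsection{Cluster algebras with one frozen variable}

A \textit{seed} consists of algebraically independent elements $x_0=q,x_1,\dots,x_n$ and an integer matrix $(b_{ij})$, with $0\le i\le n$ and $1\le j\le n$, whose rows $1,\dots,n$ form a skew-symmetrizable matrix.
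We call row $0$ the \textit{frozen row}.
For $k\in[n]$, the \textit{mutation} $\mu_k$ replaces $x_k$ by the element $x_k'$ with
\begin{equation}
\label{exchange}
x_kx_k'=\prod_{i=0}^n x_i^{[-b_{ik}]_+}+\prod_{i=0}^n x_i^{[b_{ik}]_+}.
\end{equation}
It negates row $k$ and column $k$ of the matrix, and changes the other entries to
\begin{equation}
\label{mutation}
b_{ij}'=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}

\begin{theorem}[Laurent phenomenon {\cite[Theorem~3.1]{FZ02}}]
\label{laurent}
Every variable obtained from a seed by a sequence of mutations lies in $\mathbb{Z}[q^{\pm1},x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{theorem}

\subsection{$T$-systems}

Let $B$ be a bipartite recurrent skew-symmetrizable $n\times n$ integer matrix.
There are unique nonnegative matrices $\Gamma,\Delta$ with disjoint supports such that
\begin{equation}
\label{signs}
b_{ki}=\Gamma_{ki}-\Delta_{ki},\qquad b_{ik}=\Delta_{ik}-\Gamma_{ik}
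\end{equation}
for $k$ white and $i$ black, and such that all entries between vertices of the same color vanish.
We write $B=(\Gamma,\Delta)$.
By \eqref{mutation}, if $i$ and $j$ have the same color, then mutating at all vertices of the other color turns $b_{ij}=0$ into $\pm(\Gamma\Delta-\Delta\Gamma)_{ij}$.
This is zero because $B$ is recurrent.
The remaining entries of $\Gamma\Delta$ and $\Delta\Gamma$ vanish because $B$ is bipartite.
Hence
\begin{equation}
\label{commute}
\Gamma\Delta=\Delta\Gamma.
\end{equation}

The \textit{$T$-system} of $B$ is the recurrence
\begin{equation}
\label{Tsystem}
T(t+1)\,T(t-1)=T(t)^\Gamma+T(t)^\Delta\qquad(t\in\mathbb{Z})
\end{equation}
for row vectors $T(t)=(T_1(t),\dots,T_n(t))$.
It consists of two independent halves.
The first involves the $T_k(t)$ with $k$ white and $t$ even, or $k$ black and $t$ odd.
The second is obtained by interchanging the colors, which replaces $B$ by $-B$ in \eqref{signs}.
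As in \cite{Chi26}, Theorem~\ref{main} refers to the first half, with indeterminate initial values $T_k(0)=x_k$ for white $k$ and $T_k(1)=x_k$ for black $k$.
In the proof we carry both halves, so that we can use vector notation.

\begin{definition}
We say that $B$ has \textit{Coxeter numbers} $h_\Gamma,h_\Delta$ if $2I-\Gamma$ and $2I-\Delta$ are Cartan matrices of finite type whose irreducible components all have Coxeter number $h_\Gamma$ and $h_\Delta$, respectively.
\end{definition}

\begin{remark}
The existence of Coxeter numbers is part of the hypothesis, both here and in \cite{Chi26}.
For completeness, we recall why it is automatic when $B$ is connected and periodic (cf.\ \cite{Ste10,GP19,Chi25}).
Let $v>0$ be the Perron eigenvector of $\Gamma+\Delta$.
Its eigenspace is a line, so \eqref{commute} gives $\Gamma v=\lambda v$.
Thus every component of $\Gamma$ has spectral radius $\lambda$.
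Set all $x_i=1$, so that the $T_k(t)$ are positive integers by Theorem~\ref{laurent}, and let $w_k\ge0$ be the sum of $\log T_k(t)$ over a period.
Then \eqref{Tsystem} gives $2w>w\Gamma$, so $(2-\lambda)\sum_kw_kv_k>0$ and $\lambda<2$.
Every component of $\Gamma$ is therefore a Dynkin diagram, and its Coxeter number $h$ is determined by $\lambda=2\cos(\pi/h)$.
The same applies to $\Delta$.
\end{remark}

\subsection{Root systems and Chebyshev polynomials}

Let $A$ be one of $\Gamma,\Delta$, and let $h$ be its Coxeter number.
We take the standard column vectors $\alpha_1,\dots,\alpha_n$ as simple roots, so that the Weyl group is generated by the reflections $s_i\alpha_j=\alpha_j-(2I-A)_{ij}\alpha_i$.
Let $c_\circ$ and $c_\bullet$ be the products of the white and of the black simple reflections.
The following classical fact is usually stated for a connected diagram, and we apply it to each component.

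\begin{theorem}[{\cite[Ch.~V, \S6, Exercise~2]{Bou02}; see also \cite[Section~2]{FZ03}}]
\label{longest}
Both alternating products $c_\circ c_\bullet c_\circ\cdots$ and $c_\bullet c_\circ c_\bullet\cdots$ with $h$ factors, when written out in simple reflections, are reduced words for $w_0$.
\end{theorem}

Define the Chebyshev polynomials $U_m$, for $m\ge-2$, by
\begin{equation}
\label{chebyshev}
U_{-2}(A)=-I,\qquad U_{-1}(A)=0,\qquad U_{m+1}(A)+U_{m-1}(A)=U_m(A)A.
\end{equation}
Thus $U_0(A)=I$, and $U_m$ is an even or odd polynomial according to the parity of $m$.
Let $P_A$ be the permutation matrix with $P_A\alpha_j=\alpha_{\omega_A(j)}=-w_0\alpha_j$.
The next lemma is well known; compare \cite{ES10} and the formula for the inverse quantum Cartan matrix in \cite{HL15}.

\begin{lemma}
\label{roots}
For $0\le m\le h-1$, the matrix $U_m(A)$ is nonnegative, and the columns of $U_m(A)+U_{m-1}(A)$ are positive roots.
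Moreover,
\[
U_{h-2}(A)=P_A,\qquad U_{h-1}(A)=0,\qquad U_h(A)=-P_A.
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $v_m=U_m(A)\alpha_j$.
Let $c_0,c_1,c_2,\dots$ alternate between $c_\circ$ and $c_\bullet$, starting with the color of $j$.
By parity, $v_m$ is supported on the color of $c_m$.
In particular, $v_m$ and $v_{m-1}$ have disjoint supports.
The element $c_m$ negates the vectors supported on its own color, and sends a vector $v$ supported on the other color to $v+Av$.
So $c_m(v_{m-1}+v_{m-2})=v_m+v_{m-1}$, and by induction
\[
v_m+v_{m-1}=c_m\cdots c_1\alpha_j.
\]

For $m\le h-1$, the word $c_m\cdots c_1s_j$ is reduced, being a segment of the reduced word $c_{h-1}\cdots c_1c_0$ when $s_j$ is written first in $c_0$.
Hence $c_m\cdots c_1\alpha_j$ is a positive root, and $v_m\ge0$.
For $m=h$ we get $v_h+v_{h-1}=w_0\alpha_j=-P_A\alpha_j$, so $v_{h-1}\le0$.
Therefore $v_{h-1}=0$ and $v_h=-P_A\alpha_j$, and \eqref{chebyshev} gives $v_{h-2}=P_A\alpha_j$.
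\end{proof}

We collect these matrices in the polynomial
\[
G_A(z)=\sum_{m=0}^{h-2}U_m(A)z^m.
\]
By \eqref{chebyshev} and Lemma~\ref{roots},
\begin{equation}
\label{inverse}
G_A(z)\,(I-zA+z^2I)=I+z^hP_A.
\end{equation}

\section{A polynomial deformation}
\label{deformation}

From now on, $B$ is as in Theorem~\ref{main}, and we abbreviate $h=h_\Gamma$, $h'=h_\Delta$ and $N=h+h'$.
Define integer row vectors $\gamma(t)$ and $\delta(t)$, for $t\in\mathbb{Z}$, by
\begin{equation}
\label{heights}
\sum_t\gamma(t)z^t=(z+z^2)\,\one\, G_\Gamma(z),\qquad
\sum_t\delta(t)z^t=(z+z^2)\,\one\, G_\Delta(z).
\end{equation}
For $1\le t\le h$ we have $\gamma(t)=\one\bigl(U_{t-1}(\Gamma)+U_{t-2}(\Gamma)\bigr)$.
By Lemma~\ref{roots}, the entries of this vector are heights of positive roots, so they are strictly positive.
For all other $t$ we have $\gamma(t)=0$.
Likewise, $\delta(t)$ is strictly positive for $1\le t\le h'$ and zero otherwise.

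Fix vectors $X(0),X(1)\in\mathbb{R}_{>0}^n$, and define $X(2),\dots,X(N+1)\in\mathbb{R}(q)^n$ by
\begin{equation}
\label{deformed}
X(t+1)\,X(t-1)=q^{\delta(t-h)}X(t)^\Gamma+q^{\gamma(t)}X(t)^\Delta\qquad(1\le t\le N).
\end{equation}
At $q=1$ this is the $T$-system.
During the first $h$ steps only the second monomial carries a positive power of $q$, and during the last $h'$ steps only the first one does.

\begin{proposition}
\label{polynomial}
Each $X_k(t)$ is a polynomial in $q$ whose constant term and leading coefficient are positive.
\end{proposition}

We will show that \eqref{deformed} is the belt of $B$ with the frozen row $\one$.
The frozen rows along the belt are described by the vectors
\[
y(0)=-\one,\qquad y(t)=\gamma(t)-\delta(t-h)\quad(1\le t\le N).
\]
Note that $[y(t)]_+=\gamma(t)$ and $[-y(t)]_+=\delta(t-h)$ for $1\le t\le N$.

\begin{lemma}
\label{frozen}
For $1\le t<N$, we have $y(t+1)+y(t-1)=\gamma(t)\Gamma-\delta(t-h)\Delta$.
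\end{lemma}

\begin{proof}
Since $\one P_\Gamma=\one$, we have $y(h)=\one$ and $y(h+1)=-\one$.
Together with Lemma~\ref{roots}, this shows that
\begin{align*}
y(t)&=\one\bigl(U_{t-1}(\Gamma)+U_{t-2}(\Gamma)\bigr)&&(0\le t\le h+1),\\
y(h+t)&=-\one\bigl(U_{t-1}(\Delta)+U_{t-2}(\Delta)\bigr)&&(0\le t\le h').
\end{align*}
By \eqref{chebyshev}, the sum $y(t+1)+y(t-1)$ equals $y(t)\Gamma=\gamma(t)\Gamma$ for $1\le t\le h$, and equals $y(t)\Delta=-\delta(t-h)\Delta$ for $h<t<N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{polynomial}]
In each equation of \eqref{deformed}, one of the two exponents of $q$ is zero.
By induction, each $X_k(t)$ is a quotient of two polynomials in $q$ with nonnegative coefficients and positive constant terms.
It therefore suffices to prove that $X_k(t)$ is a Laurent polynomial in $q$.
We may regard the initial values as indeterminates and specialize them afterwards.
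By symmetry, we need only treat the first half of the system.

Call the white vertices \textit{active} at odd steps $t$, and the black vertices active at even steps.
Below, $k$ denotes an active vertex and $i$ an inactive one.
Start from $B$ with the frozen row $\one$, and at each step mutate at all active vertices.
Since $B$ is recurrent, \eqref{signs} holds before every step for active $k$ and inactive $i$.
We claim that before step $t$, where $1\le t\le N$, the variables are $X_k(t-1)$ and $X_i(t)$, and the frozen row is
\[
b_{0k}=y_k(t),\qquad b_{0i}=-y_i(t-1).
\]

This holds for $t=1$, as $y(1)=-y(0)=\one$.
If it holds for $t$, then the exchange relation \eqref{exchange} at $k$ is the $k$th entry of \eqref{deformed}, so the new variable is $X_k(t+1)$.
For $t<N$, the new frozen row has $b_{0k}'=-y_k(t)$ and, by \eqref{mutation} and Lemma~\ref{frozen},
\[
b_{0i}'=-y_i(t-1)+\sum_k\bigl(\gamma_k(t)\Gamma_{ki}-\delta_k(t-h)\Delta_{ki}\bigr)=y_i(t+1).
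\]
This is the claim for $t+1$.
Thus every term of this half of the system is obtained by mutations, and Theorem~\ref{laurent} applies.
\end{proof}

\begin{example}
\label{pentagon}
Let $\Gamma$ have type $A_2$ and let $\Delta=0$, so that $h=3$ and $h'=2$.
The positive exponents of $q$ in the five steps are $1,2,1$ and then $1,1$.
Starting from $X_1(0)=x_1$ and $X_2(1)=x_2$, we obtain
\[
x_1,\quad x_2,\quad \frac{x_2+q}{x_1},\quad \frac{x_2+q+q^2x_1}{x_1x_2},\quad \frac{1+qx_1}{x_2},\quad x_1,\quad x_2.
\]
The degrees in $q$ are $0,0,1,2,1,0,0$.
\end{example}

\section{Half-periodicity}
\label{half}

We now compute the degrees and the constant terms of the polynomials $X_k(t)$.
Let $d(t)$ be the row vector with entries $\deg_qX_k(t)$.

\begin{lemma}
\label{degree}
We have
\begin{equation}
\label{product}
\sum_{t=0}^{N+1}d(t)z^t=(z^2+z^3)\,\one\, G_\Gamma(z)G_\Delta(z).
\end{equation}
In particular, $d(N)=0$.
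\end{lemma}

\begin{proof}
The leading coefficients in \eqref{deformed} are positive, so they cannot cancel.
Hence the degrees are determined by $d(0)=d(1)=0$ and
\begin{equation}
\label{tropical}
d(t+1)+d(t-1)=\max\bigl(d(t)\Gamma+\delta(t-h),\ d(t)\Delta+\gamma(t)\bigr)\qquad(1\le t\le N).
\end{equation}
Write the right side of \eqref{product} as $\sum_tf(t)z^t$.
Its terms have degree at least $2$ and at most $3+(h-2)+(h'-2)=N-1$.
So $f(0)=f(1)=f(N)=0$, and it remains to check that $f$ satisfies \eqref{tropical}.

Multiply $\sum_tf(t)z^t$ on the right by $z^{-1}(I-z\Gamma+z^2I)$.
All the matrices involved commute, by \eqref{commute}.
Using \eqref{inverse}, the equality $\one P_\Gamma=\one$, and \eqref{heights}, we find that the product is
\[
(z+z^2)\,\one\,(I+z^hP_\Gamma)\,G_\Delta(z)=(1+z^h)\sum_t\delta(t)z^t.
\]
Compare the coefficients of $z^t$, and then repeat the computation with $\Gamma$ and $\Delta$ interchanged.
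This gives
\begin{align*}
f(t+1)+f(t-1)&=\bigl(f(t)\Gamma+\delta(t-h)\bigr)+\delta(t),\\
f(t+1)+f(t-1)&=\bigl(f(t)\Delta+\gamma(t)\bigr)+\gamma(t-h').
\end{align*}
The extra terms $\delta(t)$ and $\gamma(t-h')$ are both nonnegative.
The first vanishes when $t>h'$, and the second vanishes when $t\le h'$.
So $f(t+1)+f(t-1)$ is the maximum of the two expressions in parentheses, as required.
\end{proof}

\begin{lemma}
\label{constant}
At $q=0$, we have $X_i(N)=X_{\sigma(i)}(0)$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{polynomial}, we may put $u(t)=\log X(t)|_{q=0}$.
At $q=0$, exactly one monomial survives in each equation of \eqref{deformed}, and so
\[
u(t+1)+u(t-1)=
\begin{cases}
u(t)\Gamma&\text{if }1\le t\le h,\\
u(t)\Delta&\text{if }h<t\le N.
\end{cases}
\]
By \eqref{chebyshev}, it follows that $u(t)=u(1)U_{t-1}(\Gamma)-u(0)U_{t-2}(\Gamma)$ for $0\le t\le h+1$.
Taking $t=h$ and using Lemma~\ref{roots}, we get $u(h)=-u(0)P_\Gamma$.
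The same argument for $\Delta$, started from $u(h)$ and $u(h+1)$, gives
\[
u(N)=-u(h)P_\Delta=u(0)P_\Gamma P_\Delta.
\]
Since $P_\Gamma P_\Delta\alpha_i=\alpha_{\sigma(i)}$, this says that $u_i(N)=u_{\sigma(i)}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{roots}, the matrix of $\sigma$ is
\[
P_\Gamma P_\Delta=U_{h-2}(\Gamma)\,U_{h'-2}(\Delta).
\]
By \eqref{commute}, it commutes with $\Gamma$ and $\Delta$, so $\sigma$ is an automorphism of both.
Its two factors commute with each other, and each squares to $I$ because $w_0^2=1$.
Hence $\sigma^2=1$.
Every monomial in $\Gamma$ and $\Delta$ on the right side has total degree congruent to $N$ modulo $2$, and both $\Gamma$ and $\Delta$ join only vertices of opposite colors.
So $\sigma$ preserves colors for even $N$ and reverses them for odd $N$.

The identity $T_i(t+N)=T_{\sigma(i)}(t)$ is an equality of rational functions, so it suffices to prove it for positive real values of $x_1,\dots,x_n$.
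Give the second half of the $T$-system arbitrary positive initial values.
Fix $t\in\mathbb{Z}$, and run \eqref{deformed} from $X(0)=T(t)$ and $X(1)=T(t+1)$.
By Proposition~\ref{polynomial} and Lemma~\ref{degree}, the vector $X(N)$ does not depend on $q$.
Lemma~\ref{constant} now gives
\[
T_i(t+N)=X_i(N)\big|_{q=1}=X_i(N)\big|_{q=0}=T_{\sigma(i)}(t).\qedhere
\]
\end{proof}

The formula for $\sigma$ also decides when the half-period is already a period.

\begin{corollary}
The $T$-system of $B$ satisfies $T_i(t+2N)=T_i(t)$.
The permutation $\sigma$ is the identity if and only if $\omega_\Gamma=\omega_\Delta$.
This holds, in particular, if no component of $\Gamma$ or $\Delta$ has type $A_r$ with $r\ge2$, type $D_r$ with $r$ odd, or type $E_6$.
\end{corollary}

\begin{proof}
The first two statements follow from $\sigma^2=\omega_\Gamma^2=1$.
The last holds because $w_0=-1$ in all other types.
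\end{proof}

\begin{example}
Consider the pair $A_5\ast D_4$, labeled as in \cite[Figure~1]{Chi26}.
Here $\Gamma$ consists of the path $(1,2,3,4,5)$ and a copy of $D_4$ on $\{6,7,8,9\}$, while $\Delta$ consists of the paths $(1,6,5)$, $(2,7,4)$ and $(8,3,9)$.
Thus $\omega_\Gamma=(1\,5)(2\,4)$ and $\omega_\Delta=(1\,5)(2\,4)(8\,9)$.
After $6+4=10$ steps the variables are permuted by $\sigma=(8\,9)$, in agreement with that figure.
\end{example}

\begin{thebibliography}{IIKKN13}

\bibitem[Bou02]{Bou02}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Chi25]{Chi25}
A.~Chin, \emph{Classification of Zamolodchikov periodic cluster algebras}, arXiv:2510.18031.

\bibitem[Chi26]{Chi26}
A.~Chin, \emph{Half-periodicity of Zamolodchikov periodic cluster algebras}, arXiv:2602.15140.

\bibitem[ES10]{ES10}
K.~Erdmann and S.~Schroll, \emph{Chebyshev polynomials on symmetric matrices}, arXiv:1010.3873.

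\bibitem[FZ02]{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ03]{FZ03}
S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem[FZ07]{FZ07}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[FG19]{FG19}
C.~Fu and Y.~Gyoda, \emph{Compatibility degree of cluster complexes}, arXiv:1911.07193.

\bibitem[GP19]{GP19}
P.~Galashin and P.~Pylyavskyy, \emph{The classification of Zamolodchikov periodic quivers}, Amer. J. Math. \textbf{141} (2019), 447--484.

\bibitem[GHKK18]{GHKK18}
M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[HL15]{HL15}
D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

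\bibitem[IIKKN13]{IIKKN13}
R.~Inoue, O.~Iyama, B.~Keller, A.~Kuniba, and T.~Nakanishi, \emph{Periodicities of T-systems and Y-systems, dilogarithm identities, and cluster algebras I: Type $B_r$}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 1--42.

\bibitem[IIKNS10]{IIKNS10}
R.~Inoue, O.~Iyama, A.~Kuniba, T.~Nakanishi, and J.~Suzuki, \emph{Periodicities of T-systems and Y-systems}, Nagoya Math. J. \textbf{197} (2010), 59--174.

\bibitem[Kel13]{Kel13}
B.~Keller, \emph{The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. (2) \textbf{177} (2013), 111--170.

\bibitem[KNS94]{KNS94}
A.~Kuniba, T.~Nakanishi, and J.~Suzuki, \emph{Functional relations in solvable lattice models I}, Internat. J. Modern Phys. A \textbf{9} (1994), 5215--5266.

\bibitem[Nak11]{Nak11}
T.~Nakanishi, \emph{Dilogarithm identities for conformal field theories and cluster algebras: simply laced case}, Nagoya Math. J. \textbf{202} (2011), 23--43.

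\bibitem[Nak21]{Nak21}
T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 1120--1152.

\bibitem[Qin24]{Qin24}
F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. \textbf{26} (2024), 1255--1312.

\bibitem[Ste10]{Ste10}
J.~R.~Stembridge, \emph{Admissible $W$-graphs and commuting Cartan matrices}, Adv. in Appl. Math. \textbf{44} (2010), 203--224.

\bibitem[Zam91]{Zam91}
Al.~B.~Zamolodchikov, \emph{On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories}, Phys. Lett. B \textbf{253} (1991), 391--394.

\end{thebibliography}

\end{document}
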